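\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\nxt}{next}

\begin{document}
\title{Finite Axiomatisability in Stable Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tyrrell deduced from the NIP Fields Conjecture that every infinite NIP field is finitely undecidable. We show that this conclusion fails if the exceptional set in the geometric Lang conjecture can be computed: there is then an infinite \emph{stable} field whose complete theory, in the language of rings, is axiomatised by a single sentence. From the geometric Lang conjecture alone, of which a proof has been announced, we obtain an infinite stable field $K$ and a finite set of formulas $\Delta$ such that every $\Delta$-elementary subfield of a model of $\Th(K)$ is again a model.
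\end{abstract}
\maketitle

\section{Introduction}

\noindent We are concerned with the two questions behind \cite{T1}. The first was raised by Kaplan \cite[Q4]{ober}.

\begin{prob}\label{p1}
Can the complete theory of an infinite field be finitely axiomatised?
\end{prob}

\begin{prob}\label{p2}
Can a finitely axiomatised theory of fields with an infinite model be decidable?
\end{prob}

A positive answer to the first gives a positive answer to the second. A field is \emph{finitely undecidable} if no finitely axiomatised subtheory of its theory is decidable. Ziegler \cite{Z} proved that algebraically closed, real closed and $p$-adically closed fields are finitely undecidable, and Shlapentokh \& Videla \cite{SV} extended his method. Tyrrell added the separably closed fields, the NIP henselian valued fields \cite{T1}, and the PAC and PRC fields \cite{T2}. He concluded that every infinite stable (resp.\ NIP) field is finitely undecidable, provided the Stable (resp.\ NIP) Fields Conjecture holds.

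Conant, Freitag, Terry, Tran, Walsberg \& Ye \cite{new} have since constructed a stable field of characteristic $0$ which is not algebraically closed. They rely on the following statement, of which OpenAI has announced a proof; see \cite[Theorem 3.4]{new}.

\begin{conj}[Geometric Lang]
Every variety $V$ of general type over $\wt\Q$ has a dense open subset $U$ such that all subvarieties of $V$ meeting $U$ are of general type.
\end{conj}

\noindent By the \emph{Effective Lang Conjecture} we mean the assertion that some algorithm produces such a $U$ from $V$.

The field of \cite{new} undermines the hypothesis of Tyrrell's corollaries, but leaves their conclusion open. Our main result addresses the conclusion.

\begin{thm}\label{main}
Assume the Effective Lang Conjecture. There is a stable field of characteristic $0$ whose complete theory in the language of rings is finitely axiomatisable.
\end{thm}

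\begin{cor}
Assume the Effective Lang Conjecture. Then Problems \ref{p1} \& \ref{p2} have positive answers, and some infinite stable (hence NIP) field is not finitely undecidable.
\end{cor}

These statements are conditional. We do not prove the effective conjecture, nor claim that it follows from the announced result. Effectivity is used only to make a certain set of axioms recursively enumerable, and without it the construction gives:

\begin{thm}\label{second}
Assume the Geometric Lang Conjecture. There are a stable field $K$ of characteristic $0$ and a finite set $\Delta$ of ring formulas such that every $\Delta$-elementary subfield of a model of $\Th(K)$ is a model of $\Th(K)$.
\end{thm}

Here a subfield is \emph{$\Delta$-elementary} if the inclusion preserves the truth values of the formulas in $\Delta$. Ziegler's method looks for wild subfields satisfying a prescribed finite part of a theory, and \emph{Theorem \ref{second}} shows that stability does not guarantee $\Delta$-elementary ones.

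In \S\ref{gt} \& \S\ref{adm} we define admissible field extensions. The idea of obtaining stability by denying new points to varieties of general type is taken from \cite{new}, and the use of fibred powers goes back to Caporaso, Harris \& Mazur \cite{CHM}. Unlike \cite{new}, we deny points only to a sparse list of varieties. This keeps admissibility decidable, and leaves a family of curves free to carry information by having or lacking points, as in the curve-excluding fields of Johnson \& Ye \cite{JY}. In \S\ref{nodes} we add a set of independent generic elements, in the spirit of $H$-structures \cite{BV}. In \S\ref{ax} we use these elements to make the axioms universal, and then to run a machine which checks them. Using extra predicates and machines to obtain finite axiomatisations is an old idea \cite{Kl,Ha,Pe}; the difficulty here is to keep the theory complete and stable. We verify both in \S\ref{last}.

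\begin{remark}
\emph{Notation.} Fields have characteristic $0$, and $\wt F$ is the algebraic closure of $F$. Varieties are geometrically integral. Letters such as $x,y$ may denote finite tuples. \emph{Saturated} means $\aleph_1$-saturated, and $M^*$ is the ultrapower of $M$ by a fixed nonprincipal ultrafilter on $\N$. We write \emph{r.e.}\ for recursively enumerable. The Effective Lang Conjecture is assumed until the proof of \emph{Theorem \ref{second}}.
\end{remark}

\section{Varieties of General Type}\label{gt}

A tuple $y$ is \emph{of general type over $F$} if its locus over $\wt F$ is of general type. Points count as varieties of general type.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item If $y$ is of general type over $F$, it is so over every extension of $F$. If also $y'$ is of general type over $F(y)$, then $(y,y')$ is of general type over $F$. Every tuple can be lengthened, by an element algebraic over it, to a tuple of general type over $\Q$.
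\item Let $k\subseteq k'$ be algebraically closed and $W$ a $k$-variety. Every variety of general type dominated by $W_{k'}$ is birational to one defined over $k$. If $V$ is a $k$-variety of general type, every dominant rational map $W_{k'}\dashrightarrow V_{k'}$ is defined over $k$.
\end{enumerate}
\end{fact}

The first two assertions of (1) are \cite[Lemma 3.3 \& Corollary 3.2]{new}, which are unconditional and rest on Viehweg's additivity theorem. For the third, take a double cover branched along a sufficiently ample divisor. Part (2) holds because the dominant rational maps from a fixed variety to varieties of general type are finite in number up to birational equivalence \cite{Ma,HM}, and finite in number for a fixed target \cite{KO}. Indeed, an object with finitely many conjugates over $k$ is defined over $k$.

Let $Y$ be a positive-dimensional variety of general type over $\wt\Q(a)$, with independent generic points $v_0,v_1,\dots$. Fix a pluricanonical map $Y\dashrightarrow\mathbb P^r$ which is birational onto its image. A \emph{frame} is a sequence $J$ of $r+2$ distinct indices. A unique projective transformation sends the images of the $v_j$, $j\in J$, to the standard frame. It carries $Y$ to a variety $Y^J$ and $v_i$ to a point $v_i^J$. For $i\notin J$ let $q_{J,i}$ consist of the normalised coordinates of $v_i^J$ and of the Chow form of $Y^J$. Let $q^N$ collect the $q_{J,i}$ with all indices below $N$. For $N\geq r+3$, this tuple generates the field of birational moduli of the pointed variety $(Y;v_0,\dots,v_{N-1})$. So the Fibred Power Theorem reads:

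\begin{fact}[Abramovich {\cite[Theorem 0.1]{Ab}}]\label{abr}
For all large $N$, the tuple $q^N$ is of general type over $\Q$.
\end{fact}

\begin{definition}
A quantifier-free ring formula $\psi(y;s)$ is \emph{safe} if in each of its realisations $y$ is of general type over $\Q(s)$.

Let $\rho$ be a tuple of rational functions over $\Q$. A \emph{$(\psi,\rho)$-array} in an extension $L/M$ consists of $a\in L$ and, for $i\in\N$, tuples $m_i\in M$ and $y_i\in L$ such that
\[
\psi(y_i;\rho(a,m_i))\quad\text{and}\quad y_i\notin M(a,y_j:j<i).
\]
\end{definition}

Being of general type is an r.e.\ property of varieties over $\wt\Q$. Apply the conjectured algorithm to each of them, and take the union of the conjugates of $U$. We obtain an r.e.\ set $\mathcal S$ of safe formulas $\theta(y)$ such that every tuple of general type over $\Q$ satisfies a member of $\mathcal S$.

The $n$-th \emph{restriction} of $\psi$ is the formula in $(y_0,\dots,y_{n-1};p,s_0,\dots,s_{n-1})$ saying that $p$ is a monic separable polynomial of degree $n$, and that $\psi(\sum y_je^j;\sum s_je^j)$ holds for every root $e$ of $p$. Restrictions of safe formulas are safe, by \emph{Fact \ref{facts} (1)} and the Vandermonde determinant.

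\begin{lem}\label{array}
Suppose $L/M$ is regular, $\psi$ is safe, and $L/M$ contains a $(\psi,\rho)$-array. Then some elementary extension $(L',M')$ of the pair $(L\wt M,\wt M)$ contains a tuple $a'$ extending $a$, and tuples $v_i=(m_i,y_i)$ for $i\in\N$, such that:
\begin{enumerate}
\item $m_i\in M'$ is of general type over $\Q$, and $\psi(y_i;\rho(a,m_i))$ holds;
\item the $v_i$ are independent generic points of a positive-dimensional variety $Y$ of general type over $\wt\Q(a')$;
\item $q^N\notin M'$ for $N\geq r+3$.
\end{enumerate}
\end{lem}

\begin{proof}
By linear disjointness the array remains an array in $L\wt M/\wt M$. By Ramsey's theorem and compactness, an elementary extension of this pair contains an array $(v_i)_{i\in\Z}$ indiscernible over $a$. Lengthen all the $m_i$ in the same way to tuples of general type over $\Q$, letting $\rho$ ignore the new coordinate, and extract an indiscernible array again.

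Since $\mathrm{ACF}_0$ is $\omega$-stable, for large $n$ the $v_i$ with $i\geq0$ are independent generic points of a single variety $Y$ over $\wt\Q(a')$, where $a'=(a,v_{-n},\dots,v_{-1})$. It has positive dimension because the $v_i$ are distinct, and is of general type by \emph{Fact \ref{facts} (1)}.

Let $J=(0,\dots,r+1)$. Then $v_{r+2}\in\wt\Q(a',v_0,\dots,v_{r+1},q_{J,r+2})$. If $q_{J,r+2}$ were in $M'$, we would have $y_{r+2}\in M'(a,y_j:j<r+2)$.
\end{proof}

Let $\mathcal X_n$ be the class of affine varieties of degree $\leq n$ in a space of dimension $\leq n$. A tuple of rational functions on such a variety has \emph{degree $\leq D$} if each entry is a quotient of polynomials of degree $\leq D$.

\begin{prop}\label{degree}
Given a safe formula $\psi$ and $n\in\N$, one can compute $D$ with the following property. If $X\in\mathcal X_n$ is defined over $k$, and $s\in k(X)$ has degree $\leq n$, then every $y\in k(X)$ satisfying $\psi(y;s)$ has degree $\leq D$.
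\end{prop}

\begin{proof}
We may assume $k=\wt k$. Write $k(X)$ as a simple algebraic extension of a rational function field, and replace $\psi$ by a restriction. This reduces us, with computable bounds, to a rational function field. Treating the variables one at a time reduces us to $k(t)$.

\emph{Claim. If $y\in k(t)$ has degree $\geq R$, and $V\subseteq k(t)$ is a subspace of dimension $R$, then for some $c\in k$ the function $y(t+c)$ is not a quotient of elements of $V$.}

Clear denominators so that $V$ has a basis of monic polynomials of distinct degrees $d_1,\dots,d_R$. Let $Q$ be a monic factor of degree $R$ of the numerator or denominator of $y$. If the claim fails, then the map $V\to k[t]/(Q(t+c))$ is singular for every $c$. Put $t=cu$ and rescale. The determinant becomes a polynomial in $1/c$ which vanishes identically. Its vanishing at $1/c=0$ says that $(u+1)^R$ divides a nonzero combination of $u^{d_1},\dots,u^{d_R}$. This is impossible in characteristic $0$, and the claim follows.

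Consider the following r.e.\ axioms on a field with a subfield $k$, an element $t$ and a binary function $(c,y)\mapsto\tau_cy$. All are true in $k(t)$.
\begin{itemize}
\item $k$ is algebraically closed, and each $\tau_c$ with $c\in k$ is an automorphism over $k$ sending $t$ to $t+c$.
\item The Claim holds for each $R$, with $\tau_cy$ in place of $y(t+c)$.
\item Every realisation of a formula in $\mathcal S$ lies in $k$.
\end{itemize}
Suppose they prove no bound on $y$. Then a saturated model contains $s\in k(t)$ and $y\notin k(t)$ with $\psi(y;s)$. By the Claim and saturation, we can choose $c_i\in k$ with $\tau_{c_i}y\notin k(t,\tau_{c_j}y:j<i)$. These translates form an array over $k$ with $a=t$. By \emph{Lemma \ref{array}} and \emph{Fact \ref{abr}}, the last axiom fails. So the axioms prove a bound, and we find one by searching through proofs.
\end{proof}

\section{Admissible Extensions}\label{adm}

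We first fix the curves which will carry information. Put $\ell=20$.

\begin{lem}\label{curves}
For some $d\geq4$ there is a family over $\Q$ of plane curves $N_c$ of degree $d$, with parameter $c=(g,u)\in\mathbb A^1\times\mathbb A^{\ell+1}$, with the following properties. Call $c$ \emph{regular} if $g\neq0$ and $N_c$ is smooth.
\begin{enumerate}
\item If $u\in E$ and $g$ is transcendental over $E$, then $c$ is regular and $N_c(E(g))=\emptyset$.
\item Distinct regular parameters give geometrically nonisomorphic curves.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X^d+gY^d+g^2Z^d+g^d\Psi_c(X,Y,Z)=0$. Here $\Psi_c$ is a form of degree $d$ whose coefficients are general polynomials in $c$ of degree $\leq\ell+1$. The first three terms have distinct $g$-adic values modulo $d$, so there is no point over $E((g))$.

The forms at any $\ell+2$ distinct parameters with $g\neq0$ can be prescribed at will. Thus singularity at all of $(1,u),\dots,(\ell+2,u)$ imposes $\ell+2$ conditions on $\Psi$, while $u$ has only $\ell+1$ coordinates. For general $\Psi$ it never happens, which gives (1). Likewise, an isomorphism of smooth members $N_c\cong N_{c'}$ is linear and imposes at least $\binom{d+2}2-9$ conditions. For large $d$ this exceeds the dimension $2\ell+4$ of the space of pairs $(c,c')$.
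\end{proof}

\begin{definition}
Let $\FF$ be a set of safe formulas. We write $F\leq_\FF L$ if $L/F$ is regular and, for $\theta\in\FF$ and $s\in\wt F$, every solution of $\theta(y;s)$ in $L\wt F$ lies in $\wt F$.

The \emph{step formulas} of $\FF$ are the restrictions of its members, together with the formulas saying that $y$ is a root of a monic polynomial with coefficients $s$.
\end{definition}

Step formulas are safe. Moreover, $F\leq_\FF L$ holds exactly when every solution in $L$ of a step formula with parameters in $F$ lies in $F$. So $\leq_\FF$ is elementary and transitive, and the subfields $F\leq_\FF L$ are closed under intersections and directed unions. We also have \emph{base change}: if $L$ and $E$ are linearly disjoint over $F$, then
\[
F\leq_\FF L\iff E\leq_\FF EL .
\]
The backward implication follows from $E\cap L=F$. For the forward implication, a nonconstant solution in $L\wt E$ specialises to one in $L\wt F$ by the Nullstellensatz.

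Let $\FF$ be finite. We call a safe formula $\theta$ \emph{$n$-redundant over $\FF$} if $k\leq_\FF k(X)$ implies $k\leq_{\{\theta\}}k(X)$, for all $k=\wt k$ and all $X\in\mathcal X_n$ over $k$. By \emph{Proposition \ref{degree}}, the condition $k\leq_\FF k(X)$ is a computable constructible condition on $X$, and redundancy is decidable. A \emph{candidate} is a quantifier-free formula $\theta(y;s)$ with a conjunct $\theta_0(y)\in\mathcal S$.

\begin{lem}\label{redundant}
Let $\FF$ be finite, $\psi$ a step formula of $\FF$, and $n\in\N$. If a regular extension $L/M$ contains a $(\psi,\rho)$-array, then $M\not\leq_{\{\theta\}}L$ for some candidate $\theta$ which is $n$-redundant over $\FF$.
\end{lem}

\begin{proof}
Take the data of \emph{Lemma \ref{array}}. Any candidate satisfied by $(q^N;m_0,\dots,m_{N-1})$, with $N$ large, witnesses $M\not\leq_{\{\theta\}}L$. Suppose none of these is $n$-redundant.

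The type of these tuples is invariant under permutations of the indices, so we may restrict to symmetric candidates. Fix $N_0\geq r+3$ as in \emph{Fact \ref{abr}}, and a member of $\mathcal S$ satisfied by $q^{N_0}$. We may also assume that our candidates impose it on every set of $N_0$ indices.

Each candidate has a realisation in some $k(X)$, where $X\in\mathcal X_n$ and $k\leq_\FF k(X)$, in which the $m_i$ are constant and some $q_{J,i}$ is not. By symmetry we can take $(J,i)$ to be always the same. By \emph{Proposition \ref{degree}}, the degrees of all the $q_{J,i}$ are uniformly bounded. Take an ultraproduct over the candidates and apply an automorphism of a universal domain. We obtain $k=\wt k$ and $F=k(X)$ such that
\[
k\leq_\FF F,\qquad\text{all }m_i\in k,\qquad\text{all }q_{J,i}\in F,\qquad\text{some }q_{J,i}\notin k .
\]
We show that this is impossible.

\smallskip\noindent\textsc{Step 1:} \emph{$Y^J$ is defined over $k$ for some frame $J$.} Take any frame $I$. Choose an algebraically closed $k_1\subseteq k$ of finite transcendence degree such that $X$ is defined over $k_1$ and $Y^I$ over $F_1=k_1(X)$. For all but finitely many $i$, the point $v_i^I$ is generic on $Y^I$ over $F_1$. It lies in $F_1(w)$ for some $w\in k$, so it defines a dominant map to $Y^I$ from the $k_1$-locus of $w$. By \emph{Fact \ref{facts} (2)}, there is a birational map $\beta$ over $\wt{F_1}$ from $Y^I$ to a $k_1$-variety, and $\beta(v_i^I)$ is $k$-rational for all these $i$. As $Y^J$ is a birational invariant of the pointed variety, any frame $J$ of such indices will do.

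\smallskip\noindent\textsc{Step 2:} \emph{$v_i^J\in k$ for every $i\notin J$.} Let $b=(a',v_j:j\in J)$, and let $V$ be the locus of $m_i$ over $\wt\Q(b)$. It is of general type. It is defined over $k$, since the $m_j$ with $j\notin J$ are dense in it. Hence $Y^J$ and $V$ are defined over $k_2=k\cap\wt{\Q(b)}$.

The point $v_i^J$ is generic on $Y^J$ over $\wt{\Q(b)}$, and $m_i$ is its image under a dominant map $Y^J\dashrightarrow V$. By \emph{Fact \ref{facts} (2)}, that map is defined over $k_2$.

Choose an automorphism $\alpha$ fixing $k_2(v_i^J)$, and therefore $m_i$, such that $\alpha b$ is independent from $F$ over $k_2$. Put $k'=\wt{k(\alpha b)}$. Then $\alpha y_i\in k'F$ satisfies $\psi(\alpha y_i;\rho(\alpha a,m_i))$, and the parameters of this formula lie in $k'$. By base change $\alpha y_i\in k'$. Since $v_i^J\in\wt\Q(\alpha b,m_i,\alpha y_i)$, we get $v_i^J\in k'\cap F=k$.

\smallskip
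Every $q_{I,i}$ is computed from $Y^J$ and the points $v^J_j$, so lies in $k$. This is a contradiction.
\end{proof}

\noindent\textsc{Construction.} We build finite sets $\FF_d\subseteq\FF_{d+1}\subseteq\cdots$. Let $\FF_d$ consist of the formula $y_1^{d+1}+y_2^{d+1}=1$. At stage $n$ we treat one pair $(\psi,\rho)$, with $\psi$ a step formula of $\FF_n$, arranging that every pair is eventually treated.

By \emph{Lemma \ref{redundant}} and compactness, there is a finite set $\mathcal G$ of candidates, $n$-redundant over $\FF_n$, such that no extension $M\leq_{\mathcal G}L$ contains a $(\psi,\rho)$-array. This last property is the inconsistency of an r.e.\ theory, so we can find $\mathcal G$. Put $\FF_{n+1}=\FF_n\cup\mathcal G$.

From now on $\leq$ means $\leq_\FF$ for $\FF=\bigcup_n\FF_n$, and step formulas are those of $\FF$. We call such extensions \emph{admissible}. A variety $X$ over $F$ is \emph{admissible} if $F\leq F(X)$.

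\begin{prop}\label{admissible}\leavevmode
\begin{enumerate}
\item In any algebraic family of varieties, admissibility is a computable constructible condition. Purely transcendental extensions are admissible, and so are the smooth curves $N_c$.
\item Fix a family $X_x$. The condition ``$x\in E$, $b$ is generic on $X_x$ over $E$, and $E(b)\leq L$'' is expressed by an r.e.\ set of axioms on $(L,E,x,b)$.
\item If $F\leq L$ and $a\in L$, then $F(a)$ is contained in a countably generated extension $F'$ of $F$ with $F'\leq L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By redundancy, $X\in\mathcal X_n$ is admissible as soon as it is admissible for $\FF_n$ (for $n\geq d$). A curve of degree $\leq d$ does not dominate the Fermat curve of degree $d+1$.

(2) For each step formula and each $n$, say that when the parameters have degree $\leq n$ in $b$ over $E$, all solutions in $L$ have degree $\leq D$ in $b$ over $E$. Here $D$ comes from \emph{Proposition \ref{degree}}.

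(3) There are no arrays in $L/F$ for step formulas. So for each $(\psi,\rho)$, the solutions of all the formulas $\psi(y;\rho(a,m))$ with $m\in F$ generate a finitely generated extension of $F(a)$. There are countably many pairs $(\psi,\rho)$. Adjoin all these solutions and repeat $\omega$ times.
\end{proof}

\section{Fields with Nodes}\label{nodes}

Fields $L$ now come with an algebraically closed subfield $C\leq L$ of \emph{constants}. For $W\subseteq L$, let $\cl(W)$ be the least $F\leq L$ containing $C\cup W$. A subfield is \emph{small} if it is countably generated over $C$.

\begin{definition}
An element $g$ is \emph{free over $W$} if it is transcendental over some field $H\supseteq C\cup W$ with $H(g)\leq L$.
\end{definition}

By base change, the same then holds for every $H'\leq H$, and in particular for $\cl(W)$. Consequently $g$ is free over $W$ if it is free over every finite subset of $W$.

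Suppose we are given a class of pairs $F\subseteq L$ with an r.e.\ theory. Its \emph{absolute formulas} are built from atomic formulas by Boolean operations and by restricted use of $\exists$. We may form $\exists y\,\chi(x,y)$ only if, in every pair and for every $x\in F$, there is a witness in $F$ whenever there is one in $L$. The absolute formulas form an r.e.\ set, and have the same truth values in $F$ and $L$.

Let $\Phi_0$ be the set of absolute formulas for the pairs $C\subseteq F\leq L$. It includes the formulas expressing linear dependence over $C$.

\begin{lem}\label{transfer0}
Let $L,L'$ be saturated, with constants $C,C'$.
\begin{enumerate}
\item If $e$ is a countable tuple with $C(e)\leq L$, and $e'\in L'$ has the same $\Phi_0$-type, then $C'(e')\leq L'$.
\item If $E\leq H$ and $(H,E)\prec(H',E')$, then $HE'\leq H'$.
\item There is an r.e.\ set $\Gamma(g,w)\subseteq\Phi_0$ which holds whenever $g$ is free over the finite tuple $w$, and which in saturated fields implies this.
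\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $(\psi,\rho)$ and a finite part $e_0$ of $e$. The solutions of $\psi(y;\rho(e_0,c))$, for $c\in C$, form a definable subset of $C(e)$. By saturation they have bounded degree over $C$ in a finite part of $e$. That statement is in $\Phi_0$.

(2) We may assume the larger pair is saturated. Let $e_0\in H$. By \emph{Proposition \ref{admissible} (3)} and saturation, the solutions of $\psi(y;\rho(e_0,c))$, for $c\in E'$, have bounded degree over $E'$ in some finite tuple. By elementarity that tuple can be found in $H$.

(3) Let $\Gamma$ consist of the $\Phi_0$-consequences of the r.e.\ theory saying that $H$ witnesses freeness. Suppose $\Gamma(g,w)$ holds in $L$. By compactness, some $(g',w')$ in a saturated $L'$ has the same $\Phi_0$-type, with $g'$ free over $w'$.

Write $\cl(w)=C(e)$, where each entry of the countable tuple $e$ is a constant, or arises from $w$ and earlier entries by field operations or a step formula. Conjoin these defining conditions to a finite part of the $\Phi_0$-type of $(e,g,w)$, and quantify existentially over $e$. The result is in $\Phi_0$. Hence there is $e'\subseteq\cl(w')$ such that $(e',g',w')$ has the same $\Phi_0$-type as $(e,g,w)$. By (1), $C'(e')=\cl(w')$, so $C'(e',g')\leq L'$. By (1) again $C(e,g)\leq L$, and $g$ is transcendental over $C(e)$.
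\end{proof}

Let $\LL_0$ be the language of rings with $C$, a predicate $P$ for \emph{nodes}, and a function $z\colon L\to L^\ell$ vanishing off $P$. We call $z(g)$ the \emph{base} of $g$. The \emph{ancestors} of a node are the nodes in its base, their ancestors, and so on.

\begin{definition}
A subfield $F\supseteq C$ is \emph{closed}, written $F\lhd L$, if $F\leq L$, $z(F)\subseteq F$, and every finite nonempty $S\subseteq P\setminus F$ has a member $g$ which is free over $F\cup(S\setminus\{g\})\cup z(S)$. We call $L$ a \emph{field with nodes} if $C\lhd L$ and $P\cap C=\emptyset$.
\end{definition}

The following properties are immediate from the definition and base change.
\begin{itemize}
\item The relation $\lhd$ is transitive, and directed unions of closed subfields are closed.
\item If $F\subseteq F'$ are both closed in $L$, then $F\lhd F'$.
\item If $F\lhd E$, and $F'$ is linearly disjoint from $E$ over $F$, then $F'\lhd F'E$ when $F'E$ is given just the nodes of $E$.
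\end{itemize}

Suppose $F\lhd L$. By compactness there is a linear order on $P\setminus F$ in which each $g$ is free over
\[
W_g=F\cup\{h:h<g\}\cup\bigcup_{h\leq g}z(h).
\]
We call such an order \emph{good}. Ancestors of $g$ outside $F$ precede $g$. Adjoining nodes in increasing order shows:
\begin{equation}\tag{$*$}
\text{any set $Y$ of nodes $\geq g$ is algebraically independent over $\cl(W_g)$, and }\cl(W_g)(Y)\leq L .
\end{equation}

\begin{lem}\label{adjoin}
Let $F\lhd L$ and $Z\subseteq P\setminus F$, with $z(Z)\subseteq F(Z)$. Then $Z$ is algebraically independent over $F$, $F(Z)\lhd L$, and the nodes of $F(Z)$ outside $F$ are those of $Z$.
\end{lem}

\begin{proof}
By $(*)$, all of $P\setminus F$ is algebraically independent over $F$, and $F(Z)\leq L$. If $S$ is a finite set of nodes outside $F(Z)$, with largest member $g$, then $(*)$ shows that $g$ is free over $W_g\cup Z$.
\end{proof}

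\begin{lem}\label{hull}
Let $L$ be a saturated field with nodes and $F\lhd L$. Every finite tuple $a$ lies in a closed subfield which is countably generated over $F$.
\end{lem}

\begin{proof}
Fix a good order. Call $g\in P\setminus F$ \emph{bad for $a$} if it is not free over $W_g\cup a$. We claim that only countably many nodes are bad for $a$.

Otherwise, by \emph{Lemma \ref{transfer0} (3)}, one formula witnesses the badness of infinitely many. Then a saturated elementary extension of $(L,F,<)$ has an increasing sequence $(g_\alpha)_{\alpha<\omega_1}$ of bad nodes. Its order is still good, by the same lemma; we keep the name $L$. Put $E_\alpha=\cl(W_{g_\alpha})$ and $E=\bigcup_\alpha E_\alpha$. By \emph{Proposition \ref{admissible} (3)}, $\cl(E\cup a)=E(e)$ for a countable tuple $e\supseteq a$. The locus of $e$ over $E$ is defined over some $E_\alpha$. As $E_\alpha(g_\alpha)\leq E$, base change gives $E_\alpha(e,g_\alpha)\leq E(e)\leq L$, with $g_\alpha$ transcendental over $E_\alpha(e)$. So $g_\alpha$ is not bad, which proves the claim.

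Now adjoin to $F(a)$ the bad nodes and their bases, apply $\cl$, and repeat $\omega$ times for all finite tuples of generators. The union $B$ is countably generated over $F$. Every node in $B\setminus F$ is bad for some tuple of generators, so its base is in $B$. Every node $g\notin B$ is free over $W_g\cup B$. So $B\lhd L$.
\end{proof}

A \emph{blocking formula} $\delta(S;w)$ says that $S$ is a tuple of distinct nodes and that each $g\in S$ violates a specified member of $\Gamma$ over $w\cup(S\setminus\{g\})\cup z(S)$. If $F\lhd L$ and $w\in F$, then $\delta(S;w)$ forces $S\subseteq F$: otherwise, apply the definition of $\lhd$ to $S\setminus F$.

Conversely, in a saturated $L$, a subfield containing $C$ is closed if it is stable under $z$ and contains the solutions of all step and blocking formulas with parameters in it. Hence closed pairs of fields with nodes have an r.e.\ theory, and are preserved by ultraproducts. Let $\Phi\supseteq\Phi_0$ be their set of absolute formulas.

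\begin{lem}\label{transfer}
Let $L,L'$ be saturated fields with nodes.
\begin{enumerate}
\item If $e$ is countable, $C(e)\lhd L$, and $e'\in L'$ has the same $\Phi$-type, then $C'(e')\lhd L'$. If all nodes of $C(e)$ occur in $e$, the same is true for $e'$.
\item If $L_0\prec L$, then $L_0C\lhd L$, and all its nodes lie in $L_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For closedness, repeat the proofs of \emph{Lemma \ref{transfer0} (1) \& (2)} with $z$ and the blocking formulas included, using \emph{Lemma \ref{hull}}. For the assertions on nodes, let $e_0$ be finite. Then $C(e_0)$ contains only finitely many nodes, since nodes are algebraically independent over $C$. Those of bounded degree in $e_0$ form a finite set defined by a formula in $\Phi$.
\end{proof}

We can now state the first axioms. For a variety $X_x$ in a given family, let $I_x$ be the set of regular $c\in L$ for which there is a dominant rational map $X_x\dashrightarrow N_c$ over $L$. By the finiteness theorems cited after \emph{Fact \ref{facts}}, and \emph{Lemma \ref{curves} (2)}, there are finitely many such $c$ and such maps, all algebraic over $x$. Their degrees are bounded by \emph{Proposition \ref{degree}}. So formulas in $\Phi$ define $I_x$, and express that it is contained in a given finite set.

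Let $\Pi(b,x,w)$ be the set of $\Phi$-consequences of the following r.e.\ theory: $E\subseteq E'$ are closed subfields with the same nodes, $x,w\in E$, $b\in E'$ is generic on $X_x$ over $E$, and $E(b)\leq E'$. The theory $\Sigma_0$ consists of:
\begin{itemize}
\item the axioms for fields with nodes;
\item for every base, there are infinitely many nodes with that base;
\item for each family $X_x$, each $m$ and each $\gamma\in\Pi(b,x,w)$: if $X_x$ is admissible, $I_x\subseteq\{c_1,\dots,c_m\}$ and each $N_{c_i}$ has a point, then $\exists b\,\gamma(b,x,w)$.
\end{itemize}
It is r.e., and its axioms can be written as $\forall x\exists y\,\varphi$ with $\varphi\in\Phi$.

\begin{lem}\label{extend}
Let $M\models\Sigma_0$ be saturated, $E\lhd M$ small, and $E\leq H$ a countably generated field extension. Suppose that every curve $N_c$, with $c\in E$ regular, which has a point in $H$ also has a point in $M$. Then $H$ embeds over $E$ onto a closed subfield of $M$ with no nodes outside $E$.
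\end{lem}

\begin{proof}
Write $E=C(e)$, where the countable tuple $e$ includes all nodes of $E$.

First let $H$ be the function field of a variety $X_x$, with $x$ in $e$. Every $c\in I_x$, and every corresponding map, is defined over $E$. So $N_c$ has a point in $M$. By $\Sigma_0$ and saturation, some $b\in M$ satisfies $\Pi(b,x,w)$ for all finite $w\subseteq e$. By compactness, there is a saturated $L'$ with closed subfields $E_1\subseteq E_1'$, as in the definition of $\Pi$, and a tuple $(b',e')$ with $e'\subseteq E_1$ of the same $\Phi$-type as $(b,e)$. By \emph{Lemma \ref{transfer}}, $C'(e')\lhd L'$. Hence
\[
C'(e',b')\lhd E_1(b')\lhd E_1'\lhd L',
\]
and $C'(e',b')$ has no nodes outside $e'$. Transferring back, $E(b)$ is as required.

In general, write $H$ as an increasing union of finitely generated extensions $H_n$ of $E$, and embed each $H_n$ as above. The ultraproduct $H_\infty\subseteq H^*$ of the $H_n$ is thereby embedded as a closed subfield of $M^*$, with the nodes of $E^*$. We have $EC^*\lhd E^*$ by \emph{Lemma \ref{transfer} (2)}, and $HE^*\leq H^*$ by \emph{Lemma \ref{transfer0} (2)}. So
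\[
HC^*\lhd HE^*\lhd H_\infty\lhd M^* .
\]
Choose countably many generators of $H$ over $C$, and countably many constants over which their locus is defined. Realise their type over $e$ and these constants in $M$, and apply \emph{Lemma \ref{transfer} (1)}.
\end{proof}

\section{The Axioms}\label{ax}

We extend $\Sigma_0$ in two stages. Bases are padded with zeros to length $\ell$.

\subsection*{Making the axioms universal}
Let $\LL_1$ be $\LL_0$ with function symbols $\langle x,y\rangle$ and $\eta(t,x,m,h)$, and a binary relation $\Link$. The two functions will select nodes with bases $(0,x,y)$ and $(1,t,x,m,h)$. Iterating the first codes finite tuples, and terms in $z$ decode them.

Let $(\varphi_n(x,y))_{n\in\N}$ enumerate the formulas of $\Phi$ in two single variables such that $\Sigma_0\vdash\forall x\exists y\,\varphi_n$. Put
\[
\eta_{t,x}^m(h)=\eta\bigl(t,x,0,\eta(t,x,1,\dots\eta(t,x,m,h)\dots)\bigr),\qquad
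h_n(x,y,i)=\eta_{n,x}^n(\langle y,i\rangle).
\]
We say that a node $\eta(t,x,0,h)$ has \emph{request} $(t,x)$. The theory $T_1$ is $\Sigma_0$ together with:
\begin{itemize}
\item[(A1)] The two functions select nodes with the stated bases. $\Link$ is the graph of a permutation of a set $D$. Every element of $D$ has a request, the permutation preserves requests, and every pair $(t,x)$ is the request of some element of $D$.
\item[(A2)] For $n\in\N$, the links with request $(n,x)$ are exactly the pairs $(h_n(x,y,i),h_n(x,y,i+1))$ with $\varphi_n(x,y)$.
\item[(A3)] $\Link$ has no cycles. For $m\in\N$, an element of $D$ with request $(t,x)$ and $t\notin\{0,\dots,m-1\}$ has the form $\eta_{t,x}^m(h)$.
\end{itemize}
Thus (A1) is a single sentence asking for a witness to every $\varphi_n$. The witness is buried at depth $n$, so that no one formula can read it for all $n$. Let $\Sigma_1$ be the r.e.\ set of universal consequences of $T_1$.

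\begin{lem}\label{universal}
$\Sigma_1$ and \textup{(A1)} axiomatise $T_1$.
\end{lem}

\begin{proof}
Let $\varphi(\bar x)\in\Phi$. Choose $n$ such that $\varphi_n(x,y)$ says ``$y=0$, or $\varphi$ holds of the tuple decoded from $x$''. Let $[\varphi](\bar x)$ be the atomic formula $\Link(h_n(x,1,0),h_n(x,1,1))$, where $x$ is the code of $\bar x$. Then $T_1\vdash[\varphi]\leftrightarrow\varphi$.

We prove this equivalence from $\Sigma_1$ and (A1), by induction on $\varphi$. The atomic and Boolean cases are in $\Sigma_1$, as is $[\chi]\to[\exists\bar y\chi]$. For the converse, take $n$ such that $\varphi_n$ is the coded form of $(\exists\bar y\chi(\bar x,\bar y))\to\chi(\bar x,\bar y)$. By (A1), there is a link $(h,h')$ whose request is $n$ together with the code of $\bar x$. A sentence of $\Sigma_1$ says that in this case $[\exists\bar y\chi](\bar x)$ implies $[\chi](\bar x,\bar y)$, where $\bar y$ is read off from $h$ by terms.

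The axioms $\forall\bar x\exists\bar y\,\varphi$ of $\Sigma_0$ follow in the same way. Finally, (A2) and (A3) become universal when $\varphi_n$ is replaced by $[\varphi_n]$.
\end{proof}

\subsection*{The machine}
Given (A1), we may rewrite $\Sigma_1$ as an r.e.\ set of universal sentences in finitely many relations of arity $\leq3$. These are $=$, $C$, $P$, $\Link$, the graphs of the ring operations and of the coordinates of $z$, and the predicate ``is a value of $\langle\,,\rangle$ or of $\eta$''.

Consider a machine whose \emph{register} $r\in L^7$ holds a state, two counters, an input $u$ and three pointers. An instruction may:
\begin{itemize}
\item increment, decrement or test a counter;
\item set a pointer to $u$, or replace it by a coordinate of its base; or
\item test one of the above relations on the pointers.
\end{itemize}
Two counters suffice for any computation \cite{Mi}. So there is a program which runs through the sentences of $\Sigma_1$, evaluates the matrix of each on the tuple decoded from $u$, and enters an error state if it is false. We also make it enter the error state if incrementing a counter ever gives $0$.

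One step of the program is a definable map $r\mapsto\nxt(r)$; put $\nxt(r)=r$ if $r$ has no valid state. Call $r$ \emph{bad} if its state is the error state, and \emph{initial} if it starts the program on some input. In any field satisfying (A1):
\begin{equation}\tag{$\dagger$}
\Sigma_1\text{ holds}\iff\text{no run from an initial register reaches a bad one}.
\end{equation}
This includes fields of positive characteristic, where a counter eventually overflows.

\subsection*{The clock}
We must force all runs to take place, while ensuring that a bounded window sees at most one step of a late computation.

A \emph{seed} is a tuple $(\varepsilon,t,a,b,r)$ with $\varepsilon\in\{0,1,\infty\}$, $t,a,b\in C$ and $t\neq0$. We require that $r$ is not bad if $\varepsilon=1$, and that $r$ is initial if $\varepsilon=\infty$. Its \emph{diagram} is the wedge $\{(i,j)\in\N^2:j\leq i\}$, decorated as follows.
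\begin{itemize}
\item The cell $(i,j)$ has label $(a+i,b+j)$.
\item Diagonal cells carry the \emph{mode} $\varepsilon$. If $\varepsilon\neq0$, the cell $(i,i)$ also carries the countdown $t-i$, which is dropped after it reaches $0$.
\item If $\varepsilon=0$, or $t$ is not a positive integer, there are no \emph{ticks}. Otherwise there is one tick at $(2t,0)$ if $\varepsilon=1$, and there are ticks at $(2t,0),(4t,0),(8t,0),\dots$ if $\varepsilon=\infty$.
\item For each tick $(2m,0)$, the triangle $i\leq2m\leq i+j$ is black. All other cells are white.
\item Bottom cells carry a register. It is $r$ at the origin, is replaced by $\nxt$ of itself at each tick, and is otherwise constant.
\end{itemize}
A cell will be represented by a node. Its base consists of the tag $3$, its left and lower neighbours (or $0$ where these are absent), and its decorations. The axiom is:
\begin{itemize}
\item[(A4)] Every origin cell carries a seed, and every seed is carried by exactly one origin cell. The ball of radius $10$ about any cell is isomorphic to a ball in some diagram, as regards edges, colours, modes, and whether a countdown is absent, zero or nonzero. Labels and countdowns are constants and change as above between neighbours, and so do registers. The register to the left of a tick is never bad.
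\end{itemize}
Only finitely many balls are involved, so this is one sentence.

\begin{lem}\label{clock}
Let $M$ satisfy \textup{(A1)} and \textup{(A4)}.
\begin{enumerate}
\item $M\models T_1$, and the connected component of an origin cell is the diagram of its seed.
\item Every other component of cells is a plane or a half-plane, and has at most one tick.
\item Suppose $M$ is saturated. Take a component as in \textup{(2)} from another model with the same constants, and replace its register by $r\in M^7$. If it has a tick, assume $r$ is not bad, and use $r$ before the tick and $\nxt(r)$ from the tick on. Then $M$ has uncountably many components of the resulting form.
\end{enumerate}
\end{lem}

\begin{proof}
The local rules force the interfaces between colours to be straight lines. They are either vertical with black on the left, or antidiagonal with black on the right, and they end or meet only at the boundary. At the bottom, one line of each kind meets at a tick. On the diagonal there are three possibilities:
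\begin{itemize}
\item a \emph{start}, where the countdown is $0$ and an antidiagonal begins;
\item a \emph{reflection}, in mode $\infty$, where a vertical ends and an antidiagonal begins;
\item a \emph{stop}, in mode $1$, where a vertical ends.
\end{itemize}

Unfold the component of an origin along the wedge. Following any line backwards leads to the unique start, and following the start forwards produces the prescribed ticks. For $\varepsilon=\infty$ and $t=1$ this argument works in every characteristic. So every run occurs and avoids bad registers. By $(\dagger)$ and \emph{Lemma \ref{universal}}, $M\models T_1$, and in particular the characteristic is $0$.

The partial maps ``right'' and ``up'' are injective and commute, and any two cells of a component can be moved by them to a common cell. So the labels identify a component with a subset of $\Z^2$. Since boundaries continue along straight lines, this is a wedge, a half-plane bounded by a bottom or a diagonal, or the plane. This proves (1).

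A plane contains at most one line. Indeed, nonparallel lines would meet, and the strip between consecutive parallel lines would have both colours. A half-plane with a bottom has at most one tick, since the vertical from one tick would meet the antidiagonal into a later one. On a diagonal, nothing precedes a start and nothing follows a stop. Nor can a start or reflection be followed by a reflection or stop, as two lines would meet. So a half-plane with a diagonal has at most one such point. This proves (2).

Every finite part of each of these configurations occurs infinitely often in diagrams, far from the origin. The labels and countdowns can be prescribed by choosing $a,b,t$. The register can be prescribed by using mode $0$ if there is no tick, and mode $1$ if there is one. Now (3) follows by saturation.
\end{proof}

\subsection*{Coding in the field}
Finally we add a predicate for \emph{starred} nodes. A parameter $c$ is \emph{marked} if it is $(g,0,z(g))$ for a node $g$, or $(g,1,z(g))$ for a starred node $g$.
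\begin{itemize}
\item[(A5)] There is at most one starred node with a given base. The starred nodes are the values of $\langle\,,\rangle$ and $\eta$, one node with base $(2,h,h')$ for each link $(h,h')$, and the cells. Marked parameters are regular, and for regular $c$ the curve $N_c$ has no point if and only if $c$ is marked. Lastly, $C=\{x:\exists y\;x^{d+1}+y^{d+1}=1\}$.
\end{itemize}
Let $T$ be $T_1$ together with (A4) and (A5).

\begin{prop}\label{finite}
$T$ is consistent, finitely axiomatisable, and a definitional extension of a theory in the language of rings.
\end{prop}

\begin{proof}
By \emph{Lemma \ref{clock} (1)}, $T$ follows from (A1), (A4), (A5) and the finitely many field axioms. By (A5), $C$, $P$, $z$ and the stars are definable in the language of rings. The remaining symbols are definable from these.

We build a model $K$ as the union of a chain of countable fields $K_n$, starting from $K_0=C=\wt\Q$. Each step is of one of the following kinds. We arrange that every possible step of kinds (a) and (d) is taken infinitely often, and every step of kinds (b) and (c) once.
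\begin{itemize}
\item[(a)] Adjoin a transcendental unstarred node with a given base.
\item[(b)] Adjoin a transcendental starred node whose base is due. The due bases are those of the values of $\langle\,,\rangle$ and $\eta$, those of the links, and those of the cells of a diagram whose left and lower neighbours are present.
\item[(c)] For $(t,x)$ with $t\notin\N$, adjoin independent transcendental starred nodes $h_{i,m}$, for $i\in\Z$ and $m\in\N$, with $h_{i,m}=\eta(t,x,m,h_{i,m+1})$. Declare each $(h_{i,0},h_{i+1,0})$ to be a link.
\item[(d)] Adjoin, with no new nodes, the generic point of an admissible variety which does not dominate any $N_c$ with $c$ marked.
\end{itemize}
The other links are those prescribed by (A2). Each $K_n$ is closed in $K_{n+1}$, and hence in $K$. So formulas in $\Phi$, the relation $\Link$ and the map $\nxt$ keep their values along the chain, and (b) is well defined.

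A marked curve has no point when its node is adjoined, by \emph{Lemma \ref{curves} (1)}, and no later step gives it one. An unmarked regular curve $N_c$ dominates no marked curve, by \emph{Lemma \ref{curves} (2)} and Riemann--Hurwitz. It therefore acquires a point by (d) and \emph{Proposition \ref{admissible} (1)}. The Fermat curve gains no points, as $C\leq K$. Thus (A5) holds.

If $X_x$ and $w$ satisfy the hypothesis of the last scheme of $\Sigma_0$, a late step of kind (d) gives a point satisfying $\Pi$, with $(E,E')=(K_n,K_{n+1})$. So $K\models\Sigma_0$. It follows that each $\varphi_n(x,y)$ has a solution for every $x$, and (A1)--(A3) hold. Therefore $K\models\Sigma_1$. By $(\dagger)$, no tick follows a bad register, so (A4) holds.
\end{proof}

\section{Completeness and Stability}\label{last}

A model of $T$ has two kinds of \emph{limit components}.
\begin{itemize}
\item The planes and half-planes of \emph{Lemma \ref{clock} (2)}.
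\item For a request $(t,x)$ with $t\notin\N$, an orbit of $\Link$, together with the infinite chains of $\eta$-nodes beneath its elements and the starred nodes of its links.
\end{itemize}
Limit components are countable and pairwise disjoint, and each is contained in the definable closure of any of its members. Every member has infinitely many ancestors in its component. By (A1) and (A3), a saturated model has uncountably many components of the second kind for each such request, all of the same form.

A subfield is \emph{full} if it is closed and contains every limit component that it meets. By \emph{Lemma \ref{transfer} (2)}, $M_0C$ is full whenever $M_0\prec M$ and $M$ is saturated. An \emph{isomorphism} of full subfields is required to preserve $C$, $P$, $z$ and stars.

\begin{prop}\label{backforth}
Let $M,M'\models T$ be saturated, and let $F\subseteq B$ be small full subfields of $M'$. Every isomorphism of $F$ with a full subfield of $M$ extends to an isomorphism of $B$ with a full subfield of $M$.
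\end{prop}

\begin{proof}
Identify $F$ with its image, and fix a good order on the nodes of $B$ outside $F$. Partition these nodes into \emph{items}: limit components, and single nodes lying in no limit component.

The \emph{data} of a single node is its base. The data of a limit component is its request, or its (at most two) registers. The base of each node in an item consists of constants, entries of the data, and nodes of the item.

For $g$ in an item, the data lie in $\cl(W_g)$. This needs comment only for a half-plane with a bottom. There $g$ has an ancestor on the bottom, to the left of any tick, whose base contains the earlier register $r$. The entries of $\nxt(r)$ are obtained from $r$ by field operations and one application of $z$.

\smallskip\noindent\textsc{Step 1:} \emph{Approximations.} Take finitely many items. List them as $Z_1,\dots,Z_s$ so that, for $i\leq i'$, every node of $Z_{i'}$ is greater than or equal to some node of $Z_i$. Let $H_i$ be the closure under $\cl$ of $F$, the nodes of $Z_1,\dots,Z_{i-1}$, and the data of $Z_1,\dots,Z_i$. Apply $(*)$ at the least element of an arbitrary finite subset of $Z_i$. It shows that $Z_i$ is algebraically independent over $H_i$, and that
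\[
F\leq H_1\leq H_1(Z_1)\leq H_2\leq\dots\leq H_s(Z_s)\leq B .
\]

We embed this tower in $M$ step by step, maintaining three conditions.
\begin{itemize}
\item The image is closed.
\item Its nodes are the images of the nodes of $F$ and of the items treated so far, with the corresponding bases.
\item An image node is starred only if the original is.
\end{itemize}
These conditions imply that a marked parameter in the image is marked in $B$, so its curve has no point in $B$. Hence, by (A5), \emph{Lemma \ref{extend}} handles the steps to $H_i$ and to $B$.

For the step to $H_i(Z_i)$, by \emph{Lemma \ref{adjoin}} it suffices to find distinct nodes outside the current image with the right bases. That image has only countably many nodes.
\begin{itemize}
\item If $Z_i$ is a starred single node, use the starred node of $M$ with the right base, if there is one. It is outside the current image, by the uniqueness in (A5).
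\item If $Z_i$ is a limit component, use a limit component of $M$ of the right form disjoint from the current image, if there is one.
\item In all other cases use unstarred nodes. These exist by $\Sigma_0$ and saturation, since ancestry has no cycles.
\end{itemize}
This gives a field embedding $B\to M$. Values of $\langle\,,\rangle$ and $\eta$ in the chosen items always keep their stars, and components of the second kind are always sent onto components. We also note:
\begin{equation}\tag{$\ddagger$}
\text{a limit component of $M$ meeting the image is the image of a limit component of $M'$.}
\end{equation}
Indeed, the closed image contains infinitely many nodes of the component, and only finitely many of these come from single items. So the component meets $F$, or meets the starred image of a limit item, and in the latter case it equals that image.

\smallskip\noindent\textsc{Step 2:} \emph{The limit.} Let $j_n$ be the approximations for an increasing sequence of finite sets exhausting the items. Their ultraproduct embeds $B^*$ in $M^*$ as a closed subfield, where $B^*$ retains only some of its nodes, but retains all nodes of $B$. By \emph{Lemma \ref{transfer} (2)}, $BC^*\lhd B^*$, and this remains true with fewer nodes.

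So the induced map $j\colon B\to M^*$ preserves $P$ and $z$, and $j(B)C^*\lhd M^*$. In particular $j$ preserves every formula of $\Phi$, \emph{whatever has happened to the stars}.

\smallskip\noindent\textsc{Step 3:} \emph{The stars.} The map $j$ creates no stars, and preserves those on values of $\langle\,,\rangle$ and $\eta$.

Next, $j$ preserves $\Link$ and its negation. For requests $(n,x)$ with $n\in\N$, this follows from (A2), because $\varphi_n\in\Phi$. For other requests it follows from fullness and $(\ddagger)$. Hence the starred nodes of links keep their stars in almost all approximations.

Thus $j$ preserves every test made by the machine, none of which refers to cells. So it preserves seeds and badness, and commutes with $\nxt$. By \emph{Lemma \ref{clock} (3)}, each limit component of cells is sent onto a component by almost all $j_n$. By \emph{Lemma \ref{clock} (1)} and induction on the number of ancestors within its diagram, each cell of a diagram keeps its star under almost all $j_n$. So $j$ preserves all stars.

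Moreover, $j(B)C^*$ is full. If $j(g)$ is a cell of a limit component, then so is $g$, and we have just seen that its component is sent onto a component. If $j(g)$ lies in a component of the second kind, then so does $j_n(g)$ for almost all $n$, and $(\ddagger)$ applies.

Finally, choose countably many generators of $B$ over $C$, including all its nodes. Realise in $M$ the type of their images under $j$, over countably many generators of $F$ and enough constants to define their locus. By \emph{Lemma \ref{transfer} (1)}, this gives the required isomorphism.
\end{proof}

\begin{cor}\label{complete}
$T$ is complete. Isomorphisms between small full subfields of saturated models are elementary.
\end{cor}

\begin{proof}
Every countable set lies in a small full subfield, namely $M_0C$ for a countable $M_0\prec M$. So by \emph{Proposition \ref{backforth}} the isomorphisms in question form a back-and-forth system. Any two completions of $T$ have saturated models whose constant fields have cardinality $2^{\aleph_0}$. Those fields are isomorphic, and they are full.
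\end{proof}

\begin{prop}\label{stable}
$T$ is stable.
\end{prop}

\begin{proof}
Let $M_0\models T$ have cardinality $\lambda=\lambda^{\aleph_0}$, let $M\succ M_0$ be $\lambda^+$-saturated, and put $F=M_0C$. This field is full, and its nodes lie in $M_0$.

Let $a\in M$. Alternately apply \emph{Lemma \ref{hull}} and adjoin limit components. This gives a full subfield $B=F(e)$, where $e$ is a countable tuple beginning with $a$. We may assume that $e$ lists all nodes of $B\setminus F$ and their bases. Choose a countable tuple $c$ of constants such that the locus of $e$ over $F$ is defined over $M_0(c)$.

Record the field-theoretic type of $(c,e)$ over $M_0$, together with the nodes, bases and stars in $e$. There are at most $\lambda^{\aleph_0}=\lambda$ possible records.

Suppose $a'$ has the same record, with data $B',c',e'$. Some automorphism of $C$ over $C\cap M_0$ sends $c$ to $c'$. By linear disjointness it extends to an automorphism of $F$ over $M_0$. It then extends to an isomorphism $B\to B'$ sending $e$ to $e'$.

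Every finite subset of $B$ lies in a small full subfield contained in $B$, whose image is again full. By \emph{Corollary \ref{complete}}, $a$ and $a'$ have the same type over $M_0$. So there are at most $\lambda$ types over $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a model of $T$ and forget everything but the field structure. Its theory is finitely axiomatisable by \emph{Proposition \ref{finite}} and \emph{Corollary \ref{complete}}. It is stable by \emph{Proposition \ref{stable}}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The Geometric Lang Conjecture provides the set $\mathcal S$, now perhaps not r.e. Delete all claims of computability, and use a machine with $\nxt(r)=r$ and no bad registers. The model of \emph{Proposition \ref{finite}} still exists, and \S\ref{last} is unchanged. The only loss is that (A4) no longer implies $\Sigma_1$, so we retain $\Sigma_1$ among the axioms.

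Thus $T$ is complete and stable. By \emph{Lemma \ref{universal}}, it is axiomatised by one sentence together with universal sentences in finitely many ring-definable symbols. Let $\Delta$ consist of the definitions of these symbols, the statement that the defined functions are functions, and the ring translation of that sentence. A $\Delta$-elementary subfield of a model is then a substructure satisfying that sentence, so it is a model of $T$.
\end{proof}

\begin{remark}
The characteristic in \emph{Theorem \ref{main}} cannot be changed. Infinite stable fields of positive characteristic are separably closed \cite{CFTY}, and hence finitely undecidable \cite{Z,T1}.

Two questions remain. The first is whether the Effective Lang Conjecture holds. By \emph{Theorem \ref{main}}, a proof that all infinite stable fields are finitely undecidable would refute it. The second is Tyrrell's question of whether $\mathbb F_p((t))$ is finitely undecidable, on which our method says nothing.
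\end{remark}

\end{document}
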